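# Gluing trees: optimal treewidth bounds and unavoidable clique minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alecu, Lozin, Quiroz, Rabinovich, Razgon and Zamaraev showed that an $n$-vertex graph containing two given $n$-vertex trees may need unbounded treewidth. Their proof gives $\Omega(\log\log n)$. We prove the optimal bound $\Omega(\log n)$. More generally, we determine up to absolute constant factors the treewidth needed to contain two graphs of treewidth $\ell$ when extra vertices are allowed. In particular, a graph of bounded treewidth containing two given trees may need $(2-o(1))n$ vertices. We also show that three spanning trees can force an arbitrarily large clique minor, answering a question of the same authors.

## 1. Introduction

Logarithms are to base 2. A *host* of graphs $G_1,\dots,G_r$ is a graph together with a subgraph isomorphic to each $G_i$. When $r=2$, its *overlap* is the number of vertices common to the two copies. A *gluing* of $n$-vertex graphs is a union of copies of them on one set of $n$ vertices.

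### Previous results

Let $T_b(n)$ be the balanced $b$-ary tree on $n$ vertices: all levels except possibly the last are full, and subtrees rooted on the same level differ in size by at most one.

The main theorem of Alecu et al. [1] says that the minimum treewidth of a gluing of $T_2(n)$ and $T_3(n)$ tends to infinity. Tracking the constants in their proof gives $\Omega(\log\log n)$. I know of no better previous lower bound for any pair of trees. They also show that graphs of pathwidth $a$ and $b$ have a gluing of pathwidth at most $a+b$. Trees have pathwidth $O(\log n)$ (see [4]), so this gives the upper bound $O(\log n)$.

In [1, Section 5] they ask whether any three trees have a planar gluing, or at least a gluing that excludes some fixed clique minor. Bergold, Iršič, Lauff, Orthaber, Scheucher and Wesolek [3] disproved the planar statement using three caterpillars. This leaves the second question open, since three caterpillars always have a gluing of pathwidth at most 3.

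### New results

Let $\tau_\ell(n,\omega)$ be the least $k$ such that any two $n$-vertex graphs of treewidth at most $\ell$ have a host of treewidth at most $k$ and overlap at least $\omega$. Equivalently, the host may have at most $2n-\omega$ vertices. Gluings correspond to $\omega=n$.

**Theorem 1.** *Let $\ell\ge1$ and $n\ge2\ell$. With absolute implied constants,*
$$
\tau_\ell(n,\omega)=
\begin{cases}
\Theta\big(\ell\log(n/\ell)\big) & \text{if } n-\ell\le\omega\le n,\\[2mm]
\Theta\left(\ell+\ell\log\dfrac{\log(n/\ell)}{\log(n/\omega)}\right) & \text{if } \ell\le\omega\le n-\ell .
\end{cases}
$$
*For $\ell=1$, the lower bounds are attained by pairs of trees of maximum degree at most 3.*

Thus for every $n$ there are two $n$-vertex trees all of whose gluings have treewidth $\Omega(\log n)$, and this is best possible. These gluings also have clique-width $\Omega(\log n)$, since a graph of clique-width $c$ with no $K_{7,7}$ subgraph has treewidth $O(c)$ [6]. If $n+s$ vertices are allowed, where $1\le s\le n/2$, the answer for trees is $\Theta(\log(n/s)+\log\log n)$.

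For the original trees of [1], a host of bounded treewidth can hardly be smaller than their disjoint union.

**Theorem 2.** *There is an absolute constant $A$ such that, for every integer $q\ge1$ with $\log n\ge2^{Aq}$, every graph of treewidth less than $q$ containing $T_2(n)$ and $T_3(n)$ has at least $2n-n^{1-2^{-Aq}}$ vertices.*

Finally, we settle the clique-minor question.

**Theorem 3.** *For every $t$ and all sufficiently large $n$, there are three $n$-vertex trees such that every gluing of them has a $K_t$ minor.*

Three is optimal. Two trees can be drawn on the two pages of a book, so they always have a planar gluing.

### Methods and credit

We use two ideas from [1]. The size of one side of a cut in a tree is a signed sum of subtree sizes, and coprime denominators can rule out small cuts. For Theorems 1 and 2, we show that the relative density of the two copies must change at every scale of a recursive partition of the host. We accumulate these changes using the Hellinger affinity, as in Kakutani's theorem on product measures [8].

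Theorem 1 is proved by elementary means. Theorem 2 also uses Baker's theorem. Theorem 3 uses the graph minor structure theorem, with a complete bipartite obstruction analogous to the $K_{3,3}$ in [3].

## 2. Cuts

A *cover* of $X\subseteq V(G)$ is a set of vertices meeting every edge that has exactly one end in $X$. Two facts are immediate.

* **(C1)** A union of covers of $X_1,\dots,X_r$ covers every Boolean combination of these sets.
* **(C2)** If $S$ covers $U$ and $C$ covers $X$, then $(S\cap X)\cup C$ covers $U\cap X$.

The next lemma collects variants of standard separator arguments.

**Lemma 4.** *Let $G$ have treewidth less than $k$, and let $M,S\subseteq V(G)$.*

*(a) For real $1\le a\le|M|$, some $X$ with a cover of size at most $k$ satisfies $a/2\le|X\cap M|\le a$.*

*(b) For integers $0\le a\le|M|$ and $r\ge1$, some $X$ with a cover of size at most $rk$ satisfies $(1-2^{-r})a\le|X\cap M|\le a$.*

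*(c) If $|M|\ge3$, there is a set $X$ with a cover of size at most $3k$ such that each of $X$ and $V(G)\setminus X$ contains at least $|M|/6$ vertices of $M$ and at most $\frac89|S|+1$ vertices of $S$.*

*Proof.* (a) Root a tree decomposition with bags $B_t$ of size at most $k$. Let $V_t$ be the union of the bags at $t$ and its descendants. Choose a deepest $t$ with $|V_t\cap M|\ge a/2$.

Partition $V_t$ into the singletons of $B_t$ and the sets $V_{t'}\setminus B_t$, where $t'$ is a child of $t$. Each part is covered by $B_t$ and has at most $a$ vertices of $M$. If a part has at least $a/2$ such vertices, take it. Otherwise, add parts until the total first reaches $a/2$.

(b) Start with $X=\varnothing$. While $|X\cap M|<a$, apply (a) to $M\setminus X$ with target $a-|X\cap M|$, and add the resulting set to $X$. Each step at least halves the deficit. Stop after at most $r$ steps.

(c) By (a), any set of at least two vertices can be split with at least a third on each side, using a cover of size at most $k$. Split $M$ in this way, and then split its larger part. This gives a partition $V(G)=Q_1\cup Q_2\cup Q_3$ with each $|Q_i\cap M|\ge|M|/6$. Relabel so that $|Q_3\cap S|\ge|S|/3$.

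If $|Q_3\cap S|\le1$, then $|S|\le3$ and $X=Q_1$ works. Otherwise, split $Q_3\cap S$ in the same way by a set $Y$, and take $X=Q_1\cup(Q_3\cap Y)$. Both sides have at least $|S|/9$ vertices of $S$. The cover is given by (C1). ∎

## 3. The upper bound

**Proposition 5.** *Let $n\ge\ell\ge1$ and $r\ge1$ be integers, and put $\delta=2^{1-r}$. Any two $n$-vertex graphs of treewidth at most $\ell$ have a host of treewidth less than $19(r+4)(\ell+1)$ and overlap at least $n(n/\ell)^{-\delta}$.*

*Proof.* Put $k=\ell+1$ and $w=18(r+4)k$. Define the nonincreasing function $g(m)=\min\{1,(\ell/m)^\delta\}$, with $g(0)=1$. We prove the following by induction on $m$.

> Let $G_1,G_2$ be disjoint graphs of treewidth at most $\ell$. Let $S_i,M_i\subseteq V(G_i)$ satisfy $|S_1|+|S_2|\le w$ and $|M_1|=|M_2|=m$. Then one can add a matching of at least $mg(m)$ edges between $M_1$ and $M_2$ so that the resulting graph has a tree decomposition with bags of size at most $19(r+4)k$, whose root bag contains $S_1\cup S_2$.

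The proposition follows by taking $M_i=V(G_i)$ and $S_i=\varnothing$, and contracting the matching.

If $m\le2$, add a perfect matching between $M_1$ and $M_2$. Then add $M_1\cup M_2\cup S_1\cup S_2$ to every bag of an optimal decomposition of $G_1\cup G_2$.

Let $m\ge3$, and assume by symmetry that $|S_1|\ge|S_2|$. Apply Lemma 4(c) to $G_1,M_1,S_1$, obtaining $X_1$ with cover $C_1$. After complementing if necessary, $a=|X_1\cap M_1|$ satisfies $1\le a\le m/2$.

If $a\le\ell$, let $X_2=C_2$ be any $a$-element subset of $M_2$. Otherwise, obtain $X_2$ and its cover $C_2$ from Lemma 4(b), applied to $G_2,M_2,a$. In both cases $|C_2|\le rk$. Put $a'=|X_2\cap M_2|\le a$.

We form two instances.

* The first has graphs $G_i[X_i\cup C_i]$. Replace $S_i$ by $(S_i\cap X_i)\cup C_i$, and $M_i$ by an $a'$-element subset of $M_i\cap X_i$.
* The second is defined in the same way using the complements of the $X_i$, with $(m-a)$-element subsets of $M_i\setminus X_i$.

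In either instance, the new sets $S_i$ have total size at most
$$
\tfrac89|S_1|+1+|S_2|+(r+3)k\le\tfrac{17}{18}w+(r+4)k=w.
$$
So induction applies. The two matchings it gives are vertex-disjoint.

Join the two root bags to a new root bag $S_1\cup S_2\cup C_1\cup C_2$, which has size at most $19(r+4)k$. Every edge of $G_1\cup G_2$ belongs to one of the instances, and the instances share only $C_1\cup C_2$. A vertex of the new bag that occurs in an instance lies in that instance's root bag. Hence we obtain a tree decomposition.

It remains to count the matching edges. If $a\le\ell$, then $a'g(a')=a\ge ag(m)$. If $a>\ell$, then
$$
a'g(a')\ge(1-2^{-r})\,ag(a)\ge(1-2^{-r})\,2^\delta ag(m)\ge ag(m).
$$
Here we used $a\le m/2$ and the inequality $2^{-2y}\le1-y$ for $0\le y\le1/2$. The total is therefore at least $ag(m)+(m-a)g(m-a)\ge mg(m)$. ∎

## 4. The lower bound

Fix positive integers $n\ge p$, and put $N=\lfloor n/p\rfloor$. For an $N$-vertex tree $T$, form the $n$-vertex graph $T^{(p)}$ as follows. Replace each vertex $v$ by a clique $\{v\}\times\{1,\dots,p\}$, replace each edge by a complete bipartite graph, and add $n-pN$ isolated vertices. This graph has treewidth at most $2p-1$, and $T^{(1)}=T$.

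**Proposition 6.** *There is an absolute constant $A\ge1$ such that the following hold for every integer $q\ge1$.*

*(a) If $\log N\ge Aq$, there is an $N$-vertex tree $T$ of maximum degree at most 3 such that every host of $T^{(p)}$ and $T_2(N)^{(p)}$ of treewidth less than $pq$ has overlap at most $nN^{-2^{-Aq}}$.*

*(b) If $\log N\ge2^{Aq}$, the same overlap bound holds for $T=T_3(N)$.*

Theorem 2 is part (b) with $p=1$. We prove both parts together.

### 4.1 Parameters

By Baker's theorem [2, Theorem 3.1], there is a constant $\kappa\ge1$ such that, for every integer $m\ge1$, the distance from $m\log3$ to the nearest integer is at least $(2m)^{-\kappa}$. This is needed only for (b). For (a), one may take $\kappa=1$ below.

For a large absolute integer $A_0$, put
$$
K=145q,\qquad L=A_0q,\qquad \sigma=\binom{2L+K}{K},\qquad Z=\sigma^4+1,\qquad \gamma=2^{-L/4}.
$$
We have $\sigma\le(e(2L+K)/K)^K=2^{O(q\log A_0)}$. We can therefore fix $A_0$ so that, for all $q\ge1$,
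$$
(2Z)^\kappa\le\tfrac12\,2^{L/4}\qquad\text{and}\qquad1600(K+L)\le2^{L/4}.\tag{1}
$$
Set $A=16A_0$.

For $b\in\{2,3\}$, consider the integers $1\le z<b^L$ that are congruent modulo $b^L$ to a sum of at most $K$ terms from $\{\pm1,\pm b,\dots,\pm b^{L-1}\}$, with repetitions allowed. Let $E_b\subseteq\mathbb R/\mathbb Z$ be the set of their logarithms modulo 1. Counting multisets gives $|E_b|\le\sigma$.

### 4.2 Sizes of sets with small covers

In a rooted tree, let $n_v$ be the size of the subtree rooted at $v$. Call a real number $x\ge1$ a *$b$-scale* of the tree if, for every vertex $v$,
$$
|n_v-zx|\le3x\quad\text{for some }z\in\{1,b,\dots,b^{L-1}\}\cup b^L\mathbb Z.
$$

A vertex $v$ at depth $i$ in $T_b(N)$ satisfies $|n_v-Nb^{-i}|\le2$. Indeed, if level $i$ is full, then $n_v$ is within 1 of the average on that level, and fewer than $b^i$ vertices lie above the level. Otherwise $n_v=1$ and $Nb^{-i}\le2$. It follows that
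$$
\text{every number }Nb^{-j}\ge1\text{ with }j\in\mathbb Z\text{ is a }b\text{-scale of }T_b(N).\tag{2}
$$
To see this, take $z=b^{j-i}$ for $i\le j$, and $z=0$ for $i>j$.

Call a vertex set *thin* if it has a cover of size at most $36pq$.

**Lemma 7.** *Let $T$ be a rooted $N$-vertex tree of maximum degree at most 4, with a $b$-scale $x$. Let $U$ be a thin set in a graph containing $T^{(p)}$, and put $\mu=|U\cap V(T^{(p)})|/p$. If*
$$
b^L/12\le\mu/x\le b^L/2,
$$
*then $\log(\mu/x)$ is within $\gamma/8$ of $E_b$ modulo 1.*

*Proof.* Let $S$ be a cover of $U$ of size at most $36pq$. Some layer $V(T)\times\{s\}$ contains at most $36q$ vertices of $S$. Put $U'=\{v:(v,s)\in U\}$.

If exactly one of $(v,s)$ and $(v,s')$ lies in $U$, then one of them lies in $S$. Allowing for the isolated vertices, we get $\big|\mu-|U'|\big|\le72q+1\le K$.

At most $144q$ edges of $T$ have exactly one end in $U'$. Writing $v^-$ for the parent of $v$, telescoping along paths from the root gives
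$$
|U'|=\mathbf 1_{U'}(\mathrm{root})\,N+\sum_{v\ne\mathrm{root}}\big(\mathbf 1_{U'}(v)-\mathbf 1_{U'}(v^-)\big)n_v.
$$
This is a signed sum of at most $K$ subtree sizes. Hence $|\mu/x-z|\le4K$ for an integer $z$ satisfying the congruence in the definition of $E_b$.

By (1), $4K\le b^L/24$. Thus $b^L/24\le z<b^L$, so $\log z\in E_b$ modulo 1. Finally,
$$
|\log(\mu/x)-\log z|\le\frac{96K}{b^L\ln2}\le200K2^{-L}\le\gamma/8.\qquad∎
$$

### 4.3 Choosing the tree

Let $F=(E_b-E_2)-(E_b-E_2)\subseteq\mathbb R/\mathbb Z$, where $b=2$ in case (a) and $b=3$ in case (b). Then $|F|\le\sigma^4<Z$. Consider the following $Z$ candidates for an integer $R$:

* in case (a), $R=m2^L$ with $Z\le m<2Z$;
* in case (b), $R=3^{L+m}$ with $1\le m\le Z$.

Modulo 1, their logarithms are pairwise at distance at least $(2Z)^{-\kappa}\ge2\gamma$. In case (a) this follows from $\log(1+1/m)\ge1/m$, and in case (b) from the choice of $\kappa$. Each point of $F$ is at distance less than $\gamma$ from at most one of these logarithms. We can therefore choose $R$ with
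$$
\operatorname{dist}_{\mathbb R/\mathbb Z}(\log R,F)\ge\gamma.\tag{3}
$$
We have $\log R\le2L$ in case (a), and $\log R\le2(L+Z)$ in case (b). In both cases, (1) and the hypothesis on $N$ give
$$
R\ge b^L,\qquad\log R\le2^{L/4},\qquad N\ge R^8.\tag{4}
$$
Put
$$
J=\left\lfloor\frac{\log N}{2\log R}\right\rfloor,\qquad x_j=N/R^j\quad(1\le j\le J).
$$
Then $x_J\ge\sqrt N$. We need a tree $T$ for which every $x_j$ is a $b$-scale. In case (b), $T_3(N)$ has this property by (2).

In case (a), where $R=m2^L$, start with a single vertex and perform $J$ rounds. Each round has two steps.

1. Replace every leaf by a rooted tree with $m$ leaves in which every non-leaf has two children.
2. Replace every leaf by a perfect binary tree of height $L$.

The resulting *skeleton* has $R^J$ leaves and $2R^J-1\le N$ vertices. Let $\lambda=(N+1)/R^J-2$. To the $i$-th leaf from the left, attach a path with $\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor$ new vertices. This gives an $N$-vertex tree $T$ of maximum degree 3.

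A new path vertex has $n_v\le\lambda+1\le x_J$. If a skeleton vertex $v$ has $s_v$ skeleton leaves in its subtree, then $n_v$ is within 1 of $2s_v-1+s_v\lambda$. Hence $|n_v-s_vx_J|\le2$.

Now fix $j$. For vertices present before the second step of round $j$, the number $s_v$ is a multiple of $2^LR^{J-j}$. For vertices created in that step, $s_v=2^iR^{J-j}$ with $0\le i<L$. For later skeleton vertices, $s_v\le R^{J-j}$. Thus $x_j$ is a 2-scale of $T$.

### 4.4 Bounding the overlap

Let $H$ be a host of $G_1=T^{(p)}$ and $G_2=T_2(N)^{(p)}$ of treewidth less than $pq$. Put $\mu_i(U)=|U\cap V(G_i)|/p$.

**Nested partitions.** Let $U$ be thin, with a cover $S$ of size at most $36pq$, and suppose $\mu_1(U)>2$. Apply Lemma 4(c) in $H$ to $M=U\cap V(G_1)$ and $S$. This splits $U$ into $U\cap X$ and $U\setminus X$, each of $\mu_1$-measure at least $\mu_1(U)/6$. Both sets are thin by (C2), because
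$$
\tfrac89\cdot36pq+1+3pq\le36pq.
$$
Start with the single part $V(H)$, whose $\mu_1$-measure is at least $N\ge b^Lx_1$. For $j=1,\dots,J$ in turn, repeatedly split any part of $\mu_1$-measure greater than $b^Lx_j/2$. We obtain successively finer partitions $\mathcal P_1,\dots,\mathcal P_J$ of $V(H)$ into thin sets, with
$$
b^L/12\le\mu_1(U)/x_j\le b^L/2\qquad(U\in\mathcal P_j).\tag{5}
$$

**The density changes at every step.** Call a part $U$ *live* if $\mu_2(U)\ge2^L$. For a live part, define
$$
\rho(U)=\log\frac{\mu_1(U)}{\mu_2(U)}.
$$
Let $U\in\mathcal P_j$ be live. Choose $x=N2^{-i}$, with $i\in\mathbb Z$, such that $2^L/4\le\mu_2(U)/x\le2^L/2$. Then $x\ge1$. By (2) and Lemma 7, $\log(\mu_2(U)/N)$ is within $\gamma/8$ of $E_2$ modulo 1. By (5) and Lemma 7, $\log(\mu_1(U)/N)+j\log R$ is within $\gamma/8$ of $E_b$ modulo 1. Hence $\rho(U)+j\log R$ is within $\gamma/4$ of $E_b-E_2$.

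If $U\in\mathcal P_j$ and $W\in\mathcal P_{j+1}$ are both live, it follows that $\rho(W)-\rho(U)+\log R$ is within $\gamma/2$ of $F$. By (3),
$$
|\rho(W)-\rho(U)|\ge\gamma/2.\tag{6}
$$

**Accumulating the changes.** Define
$$
\Phi_j=\sum_{U\in\mathcal P_j\text{ live}}\sqrt{\mu_1(U)\mu_2(U)}.
$$
By Cauchy–Schwarz, $\Phi_1\le n/p$.

A live part $W\in\mathcal P_{j+1}$ lies in a live part $U\in\mathcal P_j$. Put $\alpha=\mu_1(W)/\mu_1(U)$ and $\beta=\mu_2(W)/\mu_2(U)$. By (6),
$$
\frac{\alpha+\beta}{2\sqrt{\alpha\beta}}=\cosh\left(\tfrac12\ln\frac\alpha\beta\right)\ge\cosh(\gamma/6)\ge1+\frac{\gamma^2}{72}.
$$
Thus $\sqrt{\alpha\beta}\le(1-\eta)(\alpha+\beta)/2$, where $\eta=\gamma^2/100$. For fixed $U$, the values $\alpha$ sum to at most 1, as do the values $\beta$. Therefore
$$
\Phi_{j+1}\le(1-\eta)\Phi_j.
$$

A part $U$ contains at most $p\min\{\mu_1(U),\mu_2(U)\}$ common vertices of $G_1$ and $G_2$. So the live parts of $\mathcal P_J$ contain at most $p\Phi_J$ common vertices. By (5), the other parts contain at most $p2^L|\mathcal P_J|\le12n/x_J$. The overlap is therefore at most
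$$
n\big((1-\eta)^{J-1}+12N^{-1/2}\big).\tag{7}
$$

Put $\varepsilon=2^{-L}$. By (4), $J-1\ge\log N/(4\log R)$. By (1) and (4),
$$
\frac{\eta}{4\log R}\ge\frac{2^{-3L/4}}{400}\ge2\varepsilon.
$$
Hence $(1-\eta)^{J-1}\le2^{-\eta(J-1)}\le N^{-2\varepsilon}$. Also, since $N\ge2^{8L}$,
$$
N^{-\varepsilon}-N^{-2\varepsilon}\ge N^{-1/4}(1-2^{-\varepsilon})\ge\tfrac12\varepsilon N^{-1/4}\ge12N^{-1/2}.
$$
So (7) is at most $nN^{-\varepsilon}\le nN^{-2^{-Aq}}$. This proves Proposition 6. ∎

## 5. Proof of Theorem 1

First suppose $\ell\le\omega\le n-\ell$. Put
$$
\nu=n/\ell,\qquad\Lambda=\frac{\log\nu}{\log(n/\omega)},
$$
so that $\omega=n\nu^{-1/\Lambda}$. Since $\omega\ge\ell$ and $\ln(n/\omega)\ge1/\nu$, we have $1\le\Lambda\le\nu^2$.

Proposition 5 with $r=1+\lceil\log\Lambda\rceil$ gives the upper bound.

For the lower bound, put $p=\lceil\ell/2\rceil$ and $q=\lfloor(\log\Lambda)/(4A)\rfloor$. Suppose $q\ge1$, so that $\Lambda\ge16$. Then
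$$
N=\lfloor n/p\rfloor\ge\sqrt\nu\ge\Lambda^{1/4}\ge2^{Aq}.
$$
Proposition 6(a) gives two graphs of treewidth at most $2p-1\le\ell$ for which every host of treewidth less than $pq$ has overlap at most
$$
n\nu^{-\Lambda^{-1/4}/2}<n\nu^{-1/\Lambda}=\omega.
$$
Thus $\tau_\ell(n,\omega)\ge\ell q/2$. We also always have $\tau_\ell(n,\omega)\ge\ell$, by taking a graph of treewidth $\ell$ (a path when $\ell=1$). Together these give $\Omega(\ell+\ell\log\Lambda)$. For $\ell=1$, all the examples are trees of maximum degree at most 3.

At $\omega=n-\ell$ we have $\ln(n/\omega)\le2/\nu$, so $\Lambda\ge\nu/3$. Hence $\tau_\ell(n,n-\ell)=\Theta(\ell\log\nu)$.

Given a host of overlap at least $n-\ell$, pair the unshared vertices of the two copies and identify each pair. There are at most $\ell$ identified vertices, and deleting them leaves a subgraph of the old host. Thus
$$
\tau_\ell(n,n)\le\tau_\ell(n,n-\ell)+\ell.
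$$
Monotonicity in $\omega$ completes the proof. ∎

## 6. Three trees force a clique minor

The notation in this section is independent of Sections 3–5.

### 6.1 The structure theorem

The *torso* of a bag in a tree decomposition is the graph induced by the bag, with its intersection with each adjacent bag made into a clique.

A graph $\Gamma$ is *$k$-almost-embeddable* if there is a set $W$ of at most $k$ vertices such that $\Gamma-W=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_s$, where $s\le k$ and the following hold.

* The graph $\Gamma_0$ is embedded in a surface of Euler genus at most $k$.
* The graphs $\Gamma_1,\dots,\Gamma_s$, called *vortices*, are pairwise vertex-disjoint.
* The surface contains disjoint closed discs $\Delta_1,\dots,\Delta_s$. Each $\Delta_j$ meets $\Gamma_0$ exactly in the vertices of $V(\Gamma_0)\cap V(\Gamma_j)$, which lie on its boundary.
* These vertices can be listed as $u_1,\dots,u_m$ in boundary order so that $\Gamma_j$ has a path decomposition $(B(u_1),\dots,B(u_m))$ with $u_i\in B(u_i)$ and $|B(u_i)|\le k$.

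**Structure theorem** (Robertson and Seymour [9]; see also [5, 7]). *For every $t$ there is $k\ge1$ such that every $K_t$-minor-free graph has a tree decomposition in which every torso is $k$-almost-embeddable and adjacent bags share at most $k$ vertices.*

The last condition follows from the first after enlarging $k$, since almost-embeddable graphs have bounded clique size [7].

For a $k$-almost-embeddable graph $\Gamma$, form $\Gamma^+$ from $\Gamma_0$ as follows. In each disc $\Delta_j$, draw the path $u_1\dots u_m$ and a new vertex $z_j$ adjacent to all of $u_1,\dots,u_m$. Thus $\Gamma^+$ has Euler genus at most $k$.

For a vertex $v$ in a vortex, put $I(v)=\{u_i:v\in B(u_i)\}$. For every other $v\in V(\Gamma)\setminus W$, put $I(v)=\{v\}$. Each $I(v)\subseteq V(\Gamma_0)$ is the vertex set of a path in $\Gamma^+$. Write $I(Y)=\bigcup_{v\in Y}I(v)$. We need four facts.

* **(I1)** If $v\in V(\Gamma_0)$, then $v\in I(v)$, and $v$ belongs to at most $k$ sets $I(u)$. If $v$ is in no vortex, it belongs only to $I(v)$.
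* **(I2)** If $uv$ is an edge of a vortex, then $I(u)$ and $I(v)$ meet. If it is an edge of $\Gamma_0$, it joins these two sets. Hence $I$ maps connected sets of $\Gamma-W$ to connected sets of $\Gamma^+$.
* **(I3)** Among any $(2k+3)(2ky+1)$ disjoint subsets of $V(\Gamma)\setminus W$, each of size at most $y$, there are $2k+3$ with pairwise disjoint images under $I$.
* **(I4)** The graph $\Gamma^+$ has no $K_{3,2k+3}$ minor.

The first two follow from the definitions. For (I3), if $I(u)$ and $I(v)$ meet, then one contains the first vertex of the other. So any $m$ vertices give at most $km$ intersecting pairs. The intersection graph of the images of the given subsets therefore has average degree at most $2ky$, and Turán's theorem applies. For (I4), Euler's formula allows at most $6k+8$ edges in a bipartite graph with $2k+6$ vertices and Euler genus at most $k$. The graph $K_{3,2k+3}$ has $6k+9$.

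### 6.2 The trees

Given $t$, take $k$ from the structure theorem. Put $\theta=k(2k+5)$ and $h=k+2\theta+4$. Choose a sequence
$$
D=N_{1,1}<N_{2,1}<N_{3,1}<N_{1,2}<N_{2,2}<\dots<N_{3,h}
$$
in which each term is at least the fifth power of the preceding one. Require $N_{1,d},N_{2,d},N_{3,d}$ to be powers of $2,3,5$, respectively. Take $D$ sufficiently large in terms of $k$. All these numbers are now fixed, and $o(1)$ refers to $n\to\infty$.

For $i=1,2,3$, define a rooted $n$-vertex tree $F_i$. It has $N_{i,d}$ vertices at depth $d$ for $1\le d\le h$, and vertices at the same depth $d<h$ have equally many children. The remaining vertices are leaves at depth $h+1$, distributed as evenly as possible.

Every vertex of depth less than $h$ has at least $D$ children. For $1\le d\le h$, a subtree of $F_i$ rooted at depth $d$ has $(1+o(1))n/N_{i,d}$ vertices.

Let $n$ be large, and suppose that a gluing $G=F_1\cup F_2\cup F_3$ has no $K_t$ minor. Call a vertex *heavy* if it has depth at most $k+2$ in at least one of the trees.

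### 6.3 Heavy vertices cannot be separated

**Lemma 8.** *If $|S|\le\theta$, then all heavy vertices outside $S$ lie in one component of $G-S$.*

*Proof.* Let $U$ be the vertex set of a component containing a heavy vertex. This vertex has at least $D>\theta$ children in the relevant tree, so $U$ contains the whole subtree of one of them. Hence
$$
|U|\ge(1-o(1))\,n/N_{3,k+3}.\tag{8}
$$

Among the $2\theta+1$ integers from $k+3$ to $h-1$, choose $d$ that is not the depth of any vertex of $S$ in $F_1$ or $F_2$. For $i=1,2$, let $c_i$ be the number of depth-$d$ vertices of $F_i$ in $U$.

A subtree rooted at depth $d+1$ that avoids $S$ lies in the same component of $G-S$ as the parent of its root. At most $\theta$ such subtrees of $F_i$ meet $S$. Therefore
$$
\left|\frac{|U|}{n}-\frac{c_i}{N_{i,d}}\right|\le\frac{\theta}{N_{i,d+1}}+o(1)<\frac1{2N_{3,d}^2}\qquad(i=1,2).
$$
The fractions $c_1/N_{1,d}$ and $c_2/N_{2,d}$ differ by less than $1/(N_{1,d}N_{2,d})$, so they are equal. Their denominators are coprime, so their common value is 0 or 1. The value 0 contradicts (8). Thus $|U|>n/2$, and only one component can be this large. ∎

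Take the tree decomposition of $G$ given by the structure theorem. Any two heavy vertices share a bag. Otherwise, the intersection of two adjacent bags would separate them and contain neither, contrary to Lemma 8. By the Helly property of subtrees, one bag contains all heavy vertices.

Let $\Gamma$ be its torso, with $W,\Gamma_0,\Gamma^+$ and $I$ as in Section 6.1. Every edge of $G$ between heavy vertices is an edge of $\Gamma$. Also, if $Y$ is connected in $G$, then $Y\cap V(\Gamma)$ is empty or connected in $\Gamma$. This is because the ends of any excursion outside the bag are equal or adjacent in the torso.

### 6.4 Escaping the vortices

Let $v\notin W$ have depth at most $k$ in $F_i$. Call a child $u$ of $v$ in $F_i$ *regular* if $u\notin W$ and one of the following holds:

* $u$ is in no vortex;
* $u$ and $v$ are in the same vortex, and $I(u)\subseteq I(v)$.

**Lemma 9.** *There is a number $f$, depending only on $k$, such that $v$ has at most $f$ irregular children.*

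*Proof.* At most $k$ children lie in $W$. Every other irregular child $u$ lies in a vortex. If $vu$ is an edge of that vortex, then $I(u)$ meets $I(v)$ without being contained in it. So $I(u)$ contains an end of the path $I(v)$. By (I1), there are at most $2k$ such children.

It remains to bound, for each vortex $\Gamma_j$, the number of children $u\in V(\Gamma_j)$ with $vu\in E(\Gamma_0)$. Suppose there are at least $k+(2k+3)(2k+1)$. Discard the at most $k$ for which $v\in I(u)$. By (I3), we can select children $w_1,\dots,w_{2k+3}$ whose sets $I(w_r)$ are pairwise disjoint and avoid $v$. Each $w_r$ is adjacent in $\Gamma^+$ to both $v$ and $z_j$.

Put
$$
S=W\cup\big\{y\in V(\Gamma)\setminus W:\ I(y)\cap\{v,w_1,\dots,w_{2k+3}\}\ne\varnothing\big\}.
$$
Then $|S|\le k+k(2k+4)=\theta$. Let $U$ be the vertex set of the component given by Lemma 8, and put $Q=I(U\cap V(\Gamma))$. This set is connected in $\Gamma^+$, and it avoids $v$, $z_j$ and all the $w_r$.

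Each $w_r$ has a child outside $S$ in $F_i$. That child is heavy, so it lies in $U\cap V(\Gamma)$. By (I2), $I(w_r)$ meets or is adjacent to $Q$. Since $I(w_r)$ is connected, the component $Y_r$ of $\Gamma^+[I(w_r)\setminus Q]$ containing $w_r$ is adjacent to $Q$.

Now $\{v\},\{z_j\},Q$ and $Y_1,\dots,Y_{2k+3}$ are the branch sets of a $K_{3,2k+3}$ minor in $\Gamma^+$. This contradicts (I4). There are at most $k$ vortices, so the lemma follows. ∎

### 6.5 Proof of Theorem 3

Choose $x\in V(G)$ uniformly at random. With probability $1-o(1)$, it has depth $h+1$ in all three trees. In that case, let $a_i(x)$ be its ancestor at depth $k+1$ in $F_i$.

Fix $i$, and let $v_1,\dots,v_{k+1}$ be the ancestors of $x$ at depths $1,\dots,k+1$ in $F_i$. Up to an $o(1)$ error, they are distributed as a path that starts at the root and repeatedly chooses a uniformly random child. By Lemma 9, with probability at least
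$$
1-\frac{k+kf}{D}-o(1),
$$
we have $v_1\notin W$ and each of $v_2,\dots,v_{k+1}$ is a regular child of its predecessor.

On this event, $a_i(x)=v_{k+1}$ lies neither in $W$ nor in a vortex. Indeed, if it were in a vortex, regularity would give
$$
I(v_{k+1})\subseteq I(v_k)\subseteq\dots\subseteq I(v_1),
$$
contrary to (I1).

For $i<j$, the equality $a_i(x)=a_j(x)$ requires $a_j(x)$ to be one of the $N_{i,k+1}$ vertices at depth $k+1$ in $F_i$. Its probability is therefore at most $N_{i,k+1}/N_{j,k+1}+o(1)\le1/D+o(1)$.

Since $D$ is large, at least $n/2$ vertices $x$ have depth $h+1$ in every tree and have three distinct ancestors $a_i(x)$, all outside $W$ and the vortices. Put $M=N_{3,k+1}$. By the pigeonhole principle, a set $X$ of at least $n/(2M^3)$ of these vertices gives the same triple $(a_1,a_2,a_3)$.

For $x\in X$, take in each $F_i$ the path from $x$ to its ancestor at depth $k+2$. Let $Y(x)$ be the union of the vertex sets of these three paths. It is connected in $G$, has at most $3h$ vertices, and contains a heavy neighbour of each $a_i$.

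A vertex $y$ can belong to $Y(x)$ only if $x$ and $y$ lie in the same subtree rooted at depth $k+2$ of some $F_i$. So each $y$ belongs to at most
$$
(3+o(1))\,n/N_{1,k+2}\le4n/M^5
$$
of the sets $Y(x)$. This is at most a fraction $8/D^2$ of all $x\in X$. Since $D$ is large in terms of $k$, and $h$ depends only on $k$, we can greedily choose $(2k+3)(6kh+1)$ pairwise disjoint sets $Y(x)$ that avoid $W\cup\{a_1,a_2,a_3\}$.

Intersect these sets with $V(\Gamma)$ and apply (I3). We obtain $2k+3$ pairwise disjoint sets $I(Y(x)\cap V(\Gamma))$. They are connected in $\Gamma^+$ by (I2), and they avoid $a_1,a_2,a_3$ by (I1).

Each of these sets is adjacent to every $a_i$. Indeed, $a_i$ is in no vortex, so the edge to its heavy neighbour $u\in Y(x)$ belongs to $\Gamma_0$, and $u\in I(u)$. Thus $\Gamma^+$ has a $K_{3,2k+3}$ minor, contrary to (I4). This proves Theorem 3. ∎

## References

1. B. Alecu, V. V. Lozin, D. A. Quiroz, R. Rabinovich, I. Razgon and V. Zamaraev, The treewidth and pathwidth of graph unions, *SIAM J. Discrete Math.* 38 (2024), 261–276. arXiv:2202.07752.
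2. A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.
3. H. Bergold, V. Iršič, R. Lauff, J. Orthaber, M. Scheucher and A. Wesolek, Subgraph-universal planar graphs for trees, arXiv:2409.01678.
4. H. L. Bodlaender, A partial $k$-arboretum of graphs with bounded treewidth, *Theoret. Comput. Sci.* 209 (1998), 1–45.
5. R. Diestel, K. Kawarabayashi, T. Müller and P. Wollan, On the excluded minor structure theorem for graphs of large tree-width, *J. Combin. Theory Ser. B* 102 (2012), 1189–1210.
6. F. Gurski and E. Wanke, The tree-width of clique-width bounded graphs without $K_{n,n}$, *Proc. WG 2000*, LNCS 1928, 196–205.
7. G. Joret and D. R. Wood, Complete graph minors and the graph minor structure theorem, *J. Combin. Theory Ser. B* 103 (2013), 61–74.
8. S. Kakutani, On equivalence of infinite product measures, *Ann. of Math.* 49 (1948), 214–224.
9. N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, *J. Combin. Theory Ser. B* 89 (2003), 43–76.
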